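\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{definition}[tm]{Definition}
\newtheorem{ass}[tm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mA}{\mathbb A}
\newcommand{\mP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\title[The image of the Hodge-Hitchin morphism]{The image of the Hodge-Hitchin morphism in mixed characteristic and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
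Let $X$ be a smooth projective scheme over the Witt vectors of an algebraically closed field of characteristic $p>2$. Consider the flat connections on the special fiber that lift to characteristic zero. We prove that the characteristic polynomials of their $p$-curvatures form a cone, and that they are characteristic polynomials of semistable Higgs sheaves with vanishing Chern classes. If all such Higgs sheaves lift, this cone is the whole image of the Hitchin morphism. The dimension, the rank and the odd prime $p$ are arbitrary, and there is no nilpotence hypothesis. The proof extends the boundary of Simpson's compactification to nef line bundles on $p$-adic models, and compares their degrees by Frobenius descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth projective variety in characteristic $p$, a Higgs field has a characteristic polynomial, and so does the $p$-curvature of a flat connection. After a Frobenius twist, the two lie in the same affine space $A'$. We call them spectra. A basic question in Non Abelian Hodge Theory is whether flat connections and Higgs bundles have the same spectra.

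For curves they do, and the two moduli stacks are \'etale locally isomorphic over $A'$ \cite{BB,Gr,CZ,dCGZ}. Y. Hao \cite{Hao} has treated abelian varieties. In general dimension, the correspondence of A. Ogus and V. Vologodsky \cite{OV} concerns nilpotent objects, hence only the origin of $A'$; see \cite{Bh} for a recent account. H. Esnault and M. Groechenig \cite{EG1} have shown that rigid connections have spectrum zero modulo large primes. Some hypothesis is needed: S. Zhang \cite{Zh} has shown that, on a variety with a non-closed global one-form, some rank one Higgs field is not a $p$-curvature.

M. A. de Cataldo and S. Zhang \cite{dCZ} compactified the moduli space of $t$-connections on a curve in mixed characteristic, and proved that the Hodge-Hitchin morphism, which records the spectrum, is proper. A. Langer \cite{La2} proved properness in every dimension. Properness shows that the set of spectra of semistable flat connections is closed, and that its asymptotic cone consists of Higgs spectra. It does not show that the set is equal to its asymptotic cone. The difficulty is that a Higgs field can be multiplied by a scalar, while a $p$-curvature cannot.

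We prove this equality for connections that lift to characteristic zero. Let $X$ be smooth and projective over the Witt vectors, with $p$ odd, and let $Z$ be an irreducible component of the de Rham moduli space of the generic fiber. For a $p$-adic integer $t\neq 0$, let $\Sigma_t(Z)\subseteq A'$ be the set of spectra of the reductions of the $t$-connections $t\nabla$, with $\nabla\in Z$. For $t=1$ these reductions are flat connections. When $t$ has positive valuation $v(t)$, they are Higgs sheaves. The Conicity Theorem II \ref{cone2} says that
\[
\Sigma_t(Z)\ \text{ is a cone, independent of $t$ for }\ 0\le v(t)<1-\tfrac1{p-1},
\]
and that this cone is empty or of pure dimension $\frac12\dim Z$. Theorem \ref{naht} deduces the comparison with the image of the Hitchin morphism stated in the abstract. To our knowledge, no such comparison has been published for general varieties of dimension at least two.

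Let us describe the proof. After restricting to a curve, we attach to each $p$-adic connection a rational number, its level, which measures its radius of convergence. Connections of negative level reduce to Higgs bundles, and those of level zero reduce to flat connections with nonzero spectrum. We extend the boundary divisor of Simpson's compactification to a line bundle that is nef on the special fiber of a model of $Z$. This gives a nonnegative mass to each component of that fiber, and a component whose spectra are not conical has positive mass. Frobenius pull back injects a region of negative level into a region of positive level. On the component we care about, the Hitchin base and the Hitchin fiber have the same dimension, and therefore this injection preserves mass. No mass is left for the levels in between.

The results are stated in \S\ref{results}. The Conicity Theorem I \ref{cone1}, on subvarieties of the moduli space of a curve, is proved in \S\ref{proof1}. The applications in arbitrary dimension are proved in \S\ref{proof2}.

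Several ingredients are due to others. Frobenius descent goes back to Christol-Dwork and Berthelot \cite{CD,Be}; for $p$-connections see \cite{Sh,EG2}. Letting Frobenius act on a $p$-adic open subset of the de Rham moduli space was proposed by P. Deligne \cite{De}. When $Z$ is a point, our count is a form of the pigeonhole argument of \cite{EG1,EG2}. The masses are those of A. Chambert-Loir's measures \cite{CL}. The equality of dimensions just mentioned is a theorem of D. Arapura \cite{Ar}.

\section{Statement of the main results}\label{results}

\subsection{Spectra and conicity}$\;$

\begin{ass}[\bf Setup]
Let $k$ be an algebraically closed field of characteristic $p>2$, with Witt vectors $W$. Let $X/W$ be smooth, projective and polarized, with geometrically connected fibers of positive dimension. Fix a rank $r\geq 1$.
\end{ass}

Let $K$ be an algebraic closure of $W[1/p]$, with valuation ring $\cO$ and valuation $v$ such that $v(p)=1$. Fix compatible powers $p^a\in K$ for $a\in\Q$. Extend the Frobenius of $W$ to an automorphism $\sigma$ of $K$ fixing all the $p^a$. A prime on a geometric object denotes base change by $\sigma$. We write $R\subset\cO$ for the ring of integers of a finite extension of $W[1/p]$, enlarged as needed, and $\pi$ for its uniformizer. Set
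\[
I:=\{t\in\cO \mid 0\le v(t)<1-\tfrac1{p-1}\}.
\]

{\bf The Hodge moduli space.}
Let $M_{Hod}\to\mA^1_W$ be the quasi-projective moduli space of Gieseker semistable torsion free sheaves of rank $r$ on $X$, with an integrable $t$-connection and numerically trivial Chern classes \cite[Thm.\;1.1]{La1}. Its fibers over $0$ and $1$ are $M_{Dol}$ and $M_{dR}$. The morphism from $M_{Hod}(X_k)$ to the special fiber of $M_{Hod}$ is a universal homeomorphism \cite{Al}, and we identify their points. A point $z\in M_{dR}(K)$ corresponds to a semisimple flat bundle $V_z$ on $X_K$.

{\bf The Hodge-Hitchin morphism.}
The $p$-curvature of a $t$-connection on $X_k$ is $\partial\mapsto\nabla_\partial^p-t^{p-1}\nabla_{\partial^p}$. Its characteristic polynomial, the \emph{spectrum}, defines
\[
h:M_{Hod}(X_k)\longrightarrow A':=\bigoplus_{i=1}^rH^0(X'_k,\mathrm{Sym}^i\Omega^1),
\]
and $(h,t)$ is proper; see \cite{LP}, \cite[Thm.\;2.14]{dCZ} for curves and \cite{La2} in general. For $t=0$, the point $h(E,\theta)$ is the value $h_{Dol}(E',\theta')$ of the Hitchin morphism of $X'_k$. We let $\Gm$ act on $A'$ with weights $1,\ldots,r$. A \emph{cone} is a $\Gm$-stable closed subset.

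\begin{definition}[\bf The sets $\Sigma_t(Z)$]
Let $Z\subseteq M_{dR}(X_K)$ be closed and reduced, and let $0\neq t\in\cO$. Let $Z_t$ be the closure of $t\cdot Z$ in the fiber of $M_{Hod}$ over $t\in\mA^1(R)$. Set
\[
\Sigma_t(Z):=h\big((Z_t)_k\big),
\]
a closed subset of $A'$. A point of $Z(K)$ is \emph{$t$-integral} if it extends to $Z_t(\cO)$. Finally, $Z_{Dol}\subseteq M_{Dol}(X_K)$ is the fiber over $0$ of the closure of $\Gm\cdot Z$ in $M_{Hod}(X_K)$.
\end{definition}

For $t\in I$, Frobenius pull back defines an injection $\Phi$ from the set of $t$-integral points of $M_{dR}(X'_K)$ to $M_{dR}(X_K)$; see \S\ref{frob}.

\begin{tm}[\bf Conicity Theorem I]\label{cone1}
Let $X=C$ be a curve, and let $Z\subseteq M_{dR}(C_K)$ be closed, reduced and of pure dimension $n$. Assume that
\begin{enumerate}
\item[(a)] for each $t\in I$, the map $\Phi$ sends the $t$-integral points of a dense open subset of $Z'$ into $Z$;
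\item[(b)] $\dim h_{Dol}(Z_{Dol})\le n/2$.
\end{enumerate}
Then, for each irreducible component $Z^1$ of $Z$, the set $\Sigma_t(Z^1)$ is independent of $t\in I$. It is a cone, and it is empty or of pure dimension $n/2$.
\end{tm}

\subsection{Applications to Non Abelian Hodge Theory in arbitrary dimension}$\;$

\begin{tm}[\bf Conicity Theorem II]\label{cone2}
Let $Z$ be an irreducible component of $M_{dR}(X_K)$. Then:
\begin{enumerate}
\item The set $\Sigma_t(Z)$ is independent of $t\in I$.
\item It is a cone, and it is empty or of pure dimension $\frac12\dim Z$.
\item For $t\in I$, every connected component of $(Z_t)_k$ meets $h^{-1}(0)$.
\end{enumerate}
\end{tm}

We say that a point of $M_{dR}(X_k)$, or of $M_{Dol}(X_k)$, \emph{lifts} if it lies in the closure of the generic fiber of $M_{dR}$, respectively $M_{Dol}$. The lift may be ramified. By (3), a flat connection that lifts can be deformed, through connections that lift, to one with nilpotent $p$-curvature.

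\begin{tm}[\bf $p$-curvatures and Higgs fields]\label{naht}
Let $\Sigma\subseteq A'$ be the set of spectra of the flat connections that lift. Then:
\begin{enumerate}
\item $\Sigma$ is a cone, and $\Sigma\subseteq h(M_{Dol}(X_k))$.
\item $\Sigma$ contains the image of every irreducible component of $M_{Dol}(X_k)$ whose generic point lifts.
\end{enumerate}
In particular, if $M_{Dol}$ has no irreducible component supported in characteristic $p$, then $\Sigma=h(M_{Dol}(X_k))$. If the same holds for $M_{dR}$, then
\[
h\big(M_{dR}(X_k)\big)=h_{Dol}\big(M_{Dol}(X'_k)\big).
\]
\end{tm}

The proofs of Theorems \ref{cone2} and \ref{naht} are in \S\ref{proof2}.

\begin{rmk}[\bf A bound on $v(t)$ is necessary]
Suppose that $H^1(X_K,\cO)=0$ and that $X$ has a line bundle of order $p$ with nontrivial reduction, as happens for Godeaux-Serre quotients by $\mu_p$. Its canonical connection is an isolated point $Z$ of $M_{dR}(X_K)$, and it is locally $d+\frac1p\,d\log f$, with $d\log f\neq0$ modulo $p$. Then $\Sigma_1(Z)$ is empty, while $\Sigma_p(Z)$ is a single nonzero point.
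\end{rmk}

\begin{rmk}[\bf Comparison with \cite{OV} and \cite{Gr}]
The correspondence in \cite{OV} needs only a lift modulo $p^2$, but it bounds the order of nilpotence in terms of $p$. Theorem \ref{cone2} needs a lift to $W$, and it allows all spectra and all ranks. Unlike \cite{Gr}, we compare the images of the two Hitchin morphisms and not their fibers. We prove nothing about connections that do not lift.
\end{rmk}

\section{Proof of the Conicity Theorem I \ref{cone1}}\label{proof1}

In \S\ref{prep} we collect some lemmata that hold in every dimension. In \S\ref{level} we define the level, and in \S\ref{frob} we compute the effect of Frobenius on it. The nef line bundles are constructed in \S\ref{models}, and their degrees are compared in \S\ref{count}. The proof ends in \S\ref{iscone} and \S\ref{indep}.

\subsection{Some preparatory lemmata}\label{prep}$\;$

The use of flag varieties in the next proof goes back to \cite{Se}.

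\begin{lm}[\bf Families on a proper cover]\label{cover}
There is a proper surjection $M^\sharp\to M_{Hod}$ induced by a family of semistable $t$-connections parametrized by $M^\sharp$.
\end{lm}
\begin{proof}
By construction $M_{Hod}=Q/\!\!/G$, where $G$ is a special linear group, $Q\to M_{Hod}$ is affine, and $Q$ carries an equivariant family. Let $\mathrm{Fl}$ be a product of many copies of the flag variety of $G$, linearized by regular dominant weights $\xi_i$. For weights in a suitable open cone, $\mathrm{Fl}$ has semistable points in characteristic zero. Clearing denominators in an invariant section, we see that it has some in characteristic $p$.

A maximal torus of $G$ acts on $Q\times\mathrm{Fl}$, and only finitely many subtori are reduced identity components of stabilizers. At a fixed point, such a subtorus acts on the linearization by a character $\sum w_i\xi_i$, with the $w_i$ in the Weyl group. Choose the $\xi_i$ so that these characters are nontrivial on each nontrivial subtorus in the list.

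The GIT quotient of $Q\times\mathrm{Fl}$ relative to $M_{Hod}$ is projective and surjective over $M_{Hod}$. No semistable point is fixed by a nontrivial torus. Closed orbits have reductive stabilizers, so every semistable point is stable. The quotient stack of the stable locus is therefore proper over $M_{Hod}$, with finite inertia. It has a finite cover by a scheme \cite[Thm.\;2.7]{EHKV}.
\end{proof}

A \emph{$t$-lattice} of a flat bundle $(V,\nabla)$ on $X_K$ is an $R$-flat coherent sheaf $E$ on $X_R$, stable under $t\nabla$, with $E_K=V$ and with $E_k$ torsion free. Its spectrum is that of $(E_k,t\nabla)$.

\begin{lm}[\bf Lattices]\label{lattices}$\;$
\begin{enumerate}
\item The existence of a $t$-lattice can be tested at the generic point of $X_k$. It passes to subquotients and extensions. The spectrum is independent of the lattice and, as a polynomial, is multiplicative in exact sequences.
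\item A point $z$ is $t$-integral if and only if $V_z$ has a $t$-lattice. For any dense open $U\subseteq Z$, the closed points of $\Sigma_t(Z)$ are the spectra of the $t$-lattices of the $V_z$ with $z\in U(K)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) A stable lattice at the generic point of $X_k$ cuts out of $V$ a reflexive sheaf, which is a $t$-lattice. Lattices induce lattices on subquotients. For an extension, choose a splitting as vector spaces and enlarge the lattice of the subobject. At the generic point, the reductions of two lattices have the same Jordan-H\"older factors.

(2) If $z$ is $t$-integral, Lemma \ref{cover} gives a $t$-lattice in a flat bundle with semisimplification $V_z$. Conversely, flat bundles in characteristic zero are semistable, so the Langton theorem of \cite[\S5]{La1} turns any $t$-lattice into one with semistable reduction. Since $Z_t$ is flat over $R$, each closed point of its special fiber lifts to $U(K)$.
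\end{proof}

\begin{lm}[\bf Lower bound on the dimension]\label{lower}
Let $Z$ have pure dimension $n$, and let $\Gamma$ be a connected component of $(Z_t)_k$. Every irreducible component $B$ of $h(\Gamma)$ has dimension at least $n/2$.
\end{lm}
\begin{proof}
Put $c=\dim B$. Let $j:Z_t\to\ov Z_t$ be the closure in a projective space over $R$, with hyperplane class $\xi$. Let $\gamma\in H^{2c}_c(h(\Gamma),\Q_\ell)$ be the class of a general point of $B$. As $h$ is proper, $h^*\gamma$ is a compactly supported class on $\Gamma$, hence on $(Z_t)_k$. The trace of $h^*\gamma\cdot\xi^{n-c}$ is a sum of degrees of generic fibers over $B$, so it is positive.

By proper base change, $h^*\gamma$ extends to a class in $H^{2c}(\ov Z_t,j_!\Q_\ell)$. The trace map of a flat morphism commutes with base change, so $\xi^{n-c}\neq0$ in $H^{2n-2c}(Z,\Q_\ell)$. Descend $X_K$ and $Z$ to a subfield of $\mathbb C$. By Riemann-Hilbert \cite{Si1}, the space $Z^{an}$ is closed in an affine variety, hence Stein. It has no cohomology above degree $n$ \cite{Ham}. Thus $2n-2c\le n$.
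\end{proof}

{\bf Symbols of differential modules.}
We recast the Newton polygon theory of \cite{CD} (see \cite[Ch.\;6]{Ke}) by means of a determinant in the style of \cite{SK}. Let $L\supset K$ be a valued field with value group $\Q$ and residue field $\ov L$. Let $\delta\ne0$ be a $K$-linear derivation with $v(\delta f)\ge v(f)+c$, and let $L\{T\}$ be the ring with $Tf=fT+\delta(f)$.

Fix a rational $a<c$. Over the valuation ring of $L$, the element $p^{-a}T$ generates a subring whose reduction is a commutative polynomial ring $\ov L[T]$. Each nonzero $P\in L\{T\}$ is a power of $p$ times an element of this subring with nonzero reduction. Call that reduction $\ini_a(P)$. The map $\ini_a$ is multiplicative, so it extends to the skew field of fractions. For a differential module $V$ on which $T$ has matrix $\mathsf G$, set
\[
\chi_a(V):=\ini_a\mathrm{Det}(T-\mathsf G),
\]
where $\mathrm{Det}$ is the Dieudonn\'e determinant.

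\begin{lm}[\bf Symbols]\label{symbols}$\;$
\begin{enumerate}
\item $\chi_a(V)$ is independent of the basis, multiplicative in exact sequences, and unchanged by completing $L$.
\item If $P$ is the monic polynomial of a cyclic vector, then $\chi_a(V)=\ini_a(P)$. Viewing $P$ as a commutative polynomial, $\deg\chi_a$ is the number of its roots of valuation $\ge a$, and $\mathrm{ord}_{T=0}\chi_a$ is the number of those of valuation $>a$.
\item If $p^{-a}T$ preserves a lattice, then $\chi_a$ is the characteristic polynomial of its reduction. If $a>0$ and $T$ preserves a lattice with invertible reduction $\ov T$, then $\chi_a=\det(-\ov T)$.
\item If all roots of $P$ have valuation $\ge a$, then $p^{-a}T$ preserves a lattice. This holds also for $a=c$.
\end{enumerate}
\end{lm}
\begin{proof}
A change of basis conjugates $T-\mathsf G$, and an exact sequence makes it block triangular. Row reduction of the companion matrix gives (2). Suppose a matrix over the valuation ring of the skew field has invertible reduction. Gaussian elimination shows that $\ini_a\mathrm{Det}$ is the determinant of that reduction. Apply this to $p^{-a}(T-\mathsf G)$ and to $T-\mathsf G$ to get (3). For (4), take the span of the iterates of the cyclic vector under $p^{-a}T$.
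\end{proof}

\subsection{The level of a connection}\label{level}$\;$

Let $C/W$ be a curve of genus $g$. Choose $c_0,c_1\in C(W)$ with distinct reductions, and an integer $m>2+2gr$ with $p\nmid m-1$. Choose a finite morphism $x:C\to\mP^1_W$ of degree $m$ with divisor of zeros $c_0+(m-1)c_1$. It is \'etale at $c_0$, so its special fiber is separable. Put $y=x^p$. Modulo $p$ we regard $y$ as the function $x'$ on $C'_k$. Let $U_0\subseteq\mathbb G_{m,k}$ be a dense affine open subset over which $y:C'_k\to\mP^1_k$ is \'etale. For a spectrum $s=(s_i)$, set
\[
\nu(s):=\mathrm{Nm}_{k(C')/k(y)}\Big(S^r+\sum_i s_i\,(dy/y)^{-i}S^{r-i}\Big)\in\cO(U_0)[S].
\]
We use the same formula in other ranks.

\begin{lm}\label{inj}
The map $\nu$ is injective on $A'(k)$.
\end{lm}
\begin{proof}
Consider the roots of $\nu(s)$ in an algebraic closure of $k((y))$. Those coming from $c_0$ have $y$-adic valuation at least $1$. A nonzero eigenform of $s$ vanishes to order at most $2gr$ at $c_1$, since the product of the nonzero eigenforms is $\pm s_i$ for some $i$. So the nonzero roots coming from $c_1$ have valuation at most $(1+2gr)/(m-1)<1$. Hence $\nu(s)$ determines the expansion of $s$ at $c_0$.
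\end{proof}

Let $L=K(y)$, with the Gauss valuation. The derivation $\delta=x\,d/dx=py\,d/dy$ satisfies $v(\delta f)\ge v(f)+1$ on $L$, so Lemma \ref{symbols} applies for all $a<1$. Let $V$ be a flat bundle on $C_K$, and put $N=m\cdot\mathrm{rk}\,V$. Its generic fiber is a differential module of dimension $pN$ over $L$, with $T=\nabla_{x\,d/dx}$. Choose a cyclic vector, with polynomial $P$. Expand it as a commutative polynomial:
\begin{equation}\label{expansion}
P=\sum_{i=0}^NP_i(T)\,(T^p-T)^{N-i},\qquad\deg P_i<p,\qquad b_i:=P_i(0)\in L.
\end{equation}

\begin{definition}[\bf Level]
The level of $V$ is $w(V):=\min\{1,\ v(b_i)/i\ (1\le i\le N)\}$. For a rational $a<1$ with $a\le w(V)$, set
\[
q_a(V):=S^N+\sum_{i=1}^N\ov{p^{-ia}b_i}\;S^{N-i}\in k(y)[S].
\]
\end{definition}

\begin{lm}[\bf Properties of the level]\label{levellm}$\;$
\begin{enumerate}
\item Let $t=p^\tau$ with $\tau\ge0$. Then $V$ has a $t$-lattice if and only if $w(V)\ge-p\tau$. If $s$ is its spectrum, then $q_{-p\tau}(V)=\nu(s)$.
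\item Let $0<a<1$. Then $w(V)\ge a$ if and only if $\chi_0=(T^p-T)^N$ and $\deg\chi_a=N$. In that case $\chi_a(T)=q_a(-T)$.
\item $w$ and $q_a$ are independent of the cyclic vector. For an extension, $w$ is the minimum and $q_a$ the product of those of the two terms.
\item The coefficients of $q_a(V)$ are regular on $U_0$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Suppose there is a $t$-lattice, and let $\ov T$ be the reduction of $tT$. The $p$-curvature $\ov T^p-\bar t^{\,p-1}\ov T$ has characteristic polynomial $\nu(s)^p$ over $k(y)$. Multiplication by $x$ conjugates $\ov T$ to $\ov T+\bar t$. It follows that $\ov T$ has characteristic polynomial $\nu(s)(T^p-\bar t^{\,p-1}T)$. By Lemma \ref{symbols}, this is the reduction of
\[
t^{pN}P(T/t)=\sum_it^{pi}P_i(T/t)\,(T^p-t^{p-1}T)^{N-i}.
\]
Expansion in powers of a monic polynomial commutes with reduction. Thus $t^{pi}b_i$ is integral and reduces to the $i$-th coefficient of $\nu(s)$.

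Conversely, let $\tau_0\ge0$ be least such that all roots of $P$ have valuation $\ge-\tau_0$. Multiply the lattice of Lemma \ref{symbols}(4) by the local ring of the generic point of $C_k$. This gives a $p^{\tau_0}$-lattice. If $\tau_0>0$, then $\chi_{-\tau_0}\neq T^{pN}$, so the spectrum is nonzero and $w(V)=-p\tau_0$. Hence $w(V)\ge-p\tau$ implies $\tau\ge\tau_0$.

(2) Suppose $\chi_0=(T^p-T)^N$ and $\deg\chi_a=N$. Multiplying the cyclic vector by $x^{-j}$ replaces $P(T)$ by $P(T+j)$. So for each $j=0,\ldots,p-1$, exactly $N$ roots of $P$ are congruent to $j$ modulo $p^a$. Therefore $P$ lies in the ideal $(T^p-T,\,p^a)^N$, and $p^{ia}$ divides $P_i$. This gives $w(V)\ge a$. Substituting $p^aT$ for $T$ in (\ref{expansion}) gives $\chi_a(T)=q_a(-T)$.

Conversely, let $w(V)\ge a$. By (1) we have $\chi_0=(T^p-T)^N$, so exactly $N$ roots have positive valuation. Let $a_*$ be the least of these valuations. If $a_*<a$, the previous paragraph gives $q_{a_*}(-T)=\chi_{a_*}\neq\pm T^N$. Then $w(V)=a_*$, a contradiction.

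(3) This follows from (1), (2), Lemma \ref{lattices}(1) and Lemma \ref{symbols}(1).

(4) For $a\le0$ use (1). Let $a>0$. Let $\Lambda$ be the ring of the formal open subset of $\mP^1_R$ lifting $U_0$. Let $E$ be the finite projective $\Lambda$-module of sections of a $1$-lattice over its preimage under $y$. The operator $T^p-T$ is topologically nilpotent on $E$, so $T^{j!}$ converges to an idempotent. This idempotent is $\Lambda$-linear, by the Leibniz rule and the inclusion $\delta\Lambda\subseteq p\Lambda$. Thus $E=E_0\oplus E_1$, where $T$ is topologically nilpotent on $E_0$ and invertible on $E_1$, and $E_0$ has rank $N$.

By Lemma \ref{symbols}(3) we have $\chi_a(E_1)=\pm1$. So $\chi_a(E_0)$ has degree $N$, and $p^{-a}T$ is power bounded on $E_0[1/p]$. Then $\sum_j(p^{-a}T)^jE_0$ is a finite $\Lambda$-module. Hence $\pm\chi_a(V)$ is the generic characteristic polynomial of an endomorphism of a coherent sheaf on the smooth curve $U_0$.
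\end{proof}

\subsection{Frobenius descent}\label{frob}$\;$

Here $X$ has any dimension. Let $t\in I$ and $u=p/t$, so that $v(u)>1/(p-1)$. Let $(E,\nabla)$ be an $R$-flat coherent sheaf with an integrable $t$-connection on $X'_R$. On a formal open subset with a lift $F$ of the relative Frobenius, give $F^*E$ the connection
\[
f\otimes e\longmapsto df\otimes e+uf\cdot\tfrac{dF}{p}(\nabla e).
\]
For two lifts $F_1,F_2$ and local coordinates $x'$, the Taylor series
\[
\sum_\alpha\frac{u^{|\alpha|}}{\alpha!}\Big(\frac{F_1^*x'-F_2^*x'}{p}\Big)^{\!\alpha}\,\nabla_{\partial/\partial x'}^{\alpha}
\]
converges. It is the identity modulo $\pi$, and it satisfies the cocycle condition. By gluing and Grothendieck's existence theorem, we obtain a flat connection $\Phi E$ on $X_R$. Its reduction is the Frobenius pull back of $E_k$. The construction works in $p$-adic families and commutes with restriction to smooth subschemes. Inverting $p$, we obtain an exact functor $\Phi$ on flat bundles that have a $t$-lattice.

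\begin{lm}[\bf Frobenius descent]\label{descent}$\;$
\begin{enumerate}
\item $\Phi$ is fully faithful, and its image is closed under subquotients and extensions. In particular, $\Phi$ is injective on the $t$-integral points of $M_{dR}(X'_K)$.
\item Let $X=C$ and $t=p^\tau$ with $\tau>0$. Let $V$ be a flat bundle on $C'_K$ with a $t$-lattice reducing to $(E_k,\theta)$. Then $w(\Phi V)\ge1-\tau$ and $q_{1-\tau}(\Phi V)=\nu(h_{Dol}(E_k,-\theta))$.
\end{enumerate}
\end{lm}
\begin{proof}
Cover $X$ by formal charts with invertible \'etale coordinates $x_j$, and take $F^*x'_j=x_j^p$. Then
\begin{equation}\label{decomp}
F^*E=\bigoplus_{0\le\alpha_j<p}x^\alpha E,
\end{equation}
and $T_j:=\nabla_{x_j\partial/\partial x_j}$ acts on $x^\alpha E$ as $\alpha_j+u\nabla_{x'_j\partial/\partial x'_j}$. So $E$ is the part of $F^*E$ on which all the $T_j$ are topologically nilpotent. Horizontal maps and horizontal subsheaves respect (\ref{decomp}), so they descend uniquely.

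Given an extension of $\Phi V_2$ by $\Phi V_1$, choose a lattice that is an extension of $\Phi E_2$ by $\Phi E_1$, after rescaling $E_1$. On each chart it decomposes as in (\ref{decomp}). The summand with $\alpha=0$ is an extension of $E_2$ by $E_1$. It is stable under the $u^{-1}T_j$ once we replace $E_1$ by $u^{-1}E_1$. These local descents glue, by local full faithfulness. This proves (1).

For (2), apply Lemma \ref{symbols}(3) to the summands of (\ref{decomp}), with the coordinate $x$. We get $\chi_0=(T^p-T)^N$ and $\chi_{1-\tau}=(-1)^N\nu(h_{Dol}(E_k,\theta))$. Now use Lemma \ref{levellm}(2).
\end{proof}

{\bf The determinant line bundle.}
Let $X=C$, and let $\mathsf P$ be the Hilbert polynomial. The GIT construction \cite{Si1,La1} gives a $\Gm$-linearized very ample line bundle $\Theta$ on $M_{Hod}$. Its pull back to the base of a semistable family $\cE$ is a fixed positive power $\lambda(\cE)$ of
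\[
\det R\Gamma(\cE(m_2))^{\mathsf P(m_1)}\otimes\det R\Gamma(\cE(m_1))^{-\mathsf P(m_2)},\qquad m_2\gg m_1\gg0.
\]
This formula defines $\lambda(\cE)$ for every family of bundles of degree zero. If the base is a complete curve, Riemann-Roch shows that $\deg\lambda(\cE)$ is a fixed multiple of $\mathrm{ch}_2(\cE)$. The Frobenius $C_k\to C'_k$ has degree $p$. Therefore
\begin{equation}\label{theta}
\deg\lambda(\Phi\cE)=p\,\deg\lambda(\cE)\quad\text{on every complete curve in the special fiber.}
\end{equation}

\subsection{The models \texorpdfstring{$\cY$}{Y} and the line bundles \texorpdfstring{$\cL_a$}{La}}\label{models}$\;$

Let $Z$ be as in Theorem \ref{cone1}, and write $w(z)=w(V_z)$. Fix a rational number $\tau$ with $0<\tau<1-\frac1{p-1}$, and set
\[
a_0:=1-\tau,\qquad a_1:=-p\tau,\qquad d:=\lfloor n/2\rfloor.
\]
Multiplying $t$ by a unit only rescales $\Sigma_t$. So it is enough to treat $t=p^{-a/p}$ with $a_1\le a\le0$.

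There are a dense open $U\subseteq Z$, an integer $e$, and a family of flat bundles on $C\times U$ whose fiber at $z$ has semisimplification $V_z^{\oplus e}$. Indeed, by Lemma \ref{cover} we may push forward a family from a finite \'etale cover of $U$, and take direct sums. Choose a cyclic vector at the generic points of $U$. After shrinking $U$, the resulting $b_i\in K(Z)(y)$ specialize at each $z\in U(K)$ to those of the fiber.

Give $b_i$ weight $i$, and let $\kappa$ be even and sufficiently divisible. Write the monomials of weight $\kappa$ in the $b_i$ as $f_1/f_0,\ldots,f_l/f_0$, with $f_j\in K(Z)[y]$. For $s\in A'$, let $\epsilon(s)$ be the vector of the same monomials in the coefficients of $\nu(s)^e$. The map $\epsilon$ is homogeneous of degree $\kappa$. By Lemma \ref{inj}, its fibers are the orbits of $\mu_\kappa(k)$, so it is finite.

A \emph{model} is a normal, flat, projective $R$-scheme $\cY$ whose generic fiber is birational to $Z$. We shrink $U$ as needed. Let $\mathfrak c_0$ be the fractional ideal on $\cY$ generated by the coefficients of $f_0$, and $\mathfrak c$ the one generated by the coefficients of $f_1,\ldots,f_l$. The model is \emph{adapted} to a rational $a<1$ if $\mathfrak c_0$ and
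\[
\cL_a:=p^{\kappa a}\cO_\cY+\mathfrak c_0^{-1}\mathfrak c
\]
are invertible. By normalized blow ups, we can make $\cY$ adapted to any finite set of levels, and we always include $a_0$, $a_1$ and $0$. We can also make $\cY$ map to any finite set of compactifications of $Z$ over $R$.

On the generic fiber, $\cL_a$ does not depend on $a$. A point $z\in U(K)$ specializes to a point $\bar z\in\cY_k$, and every closed point of $\cY_k$ arises in this way. A generator $\rho$ of $\cL_a$ near $\bar z$ satisfies
\begin{equation}\label{green}
v(\rho(z))=\kappa\min(w(z),a).
\end{equation}
Let $\cY^a\subseteq\cY$ be the open subset where $p^{\kappa a}$ generates $\cL_a$. Then $\bar z\in\cY^a$ if and only if $w(z)\ge a$.

\begin{lm}[\bf $\cL_a$ is nef on the special fiber]\label{nef}
There are a finite dimensional subspace $\mA\subset k(y)^l$ containing $\epsilon(A')$, and morphisms
\[
h_a:(\cY_k)_{red}\longrightarrow\mP(k\oplus\mA),\qquad h_a^*\cO(1)=\cL_a,\qquad h_a^{-1}(\mA)=\cY^a_k.
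\]
If $w(z)\ge a$, then $h_a(\bar z)$ is the vector of monomials in the coefficients of $q_a(V_z)^e$. In particular, for $a\le0$ we have $h_a(\cY^a_k)=\epsilon(\Sigma_t(Z))$, where $t=p^{-a/p}$.
\end{lm}
\begin{proof}
Locally on $\cY$, divide all the $f_j$ by a generator of $\mathfrak c_0$, and let $\rho$ generate $\cL_a$. Then $f_0$ and the $f_j/\rho$ have regular coefficients, and $f_0$ reduces to a nonzero polynomial at each point of $\cY_k$. So each closed point $\bar z$ gives a nonzero vector
\[
\big(p^{\kappa a}/\rho,\ f_1/\rho f_0,\ \ldots,\ f_l/\rho f_0\big)(\bar z)\in k\oplus k(y)^l.
\]
Up to a constant, its last $l$ entries are the monomials in the coefficients of $q_{\min(w(z),a)}(V_z)^e$. They have bounded degree in $y$, and they are regular on $U_0$ by Lemma \ref{levellm}(4). So they lie in a fixed finite dimensional space. Near a given point of $\cY_k$, coordinates on that space are given by evaluation at finitely many values of $y$ at which $f_0$ does not vanish. These coordinates are regular functions. Changing $\rho$ rescales the vector, so we obtain generating sections of $\cL_a$ on $(\cY_k)_{red}$. The last assertion follows from Lemmata \ref{lattices} and \ref{levellm}(1).
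\end{proof}

Let $Y$ be an irreducible component of $\cY_k$, with valuation $v_Y$ normalized by $v_Y(p)=1$. Its \emph{level} is $w(Y):=v_Y(\cL_{a_0})/\kappa\le a_0$. If $\cY$ is adapted to $a\le a_0$, the definitions give:
\begin{enumerate}
\item[(L1)] $Y$ meets $\cY^a$ if and only if $w(Y)\ge a$.
\item[(L2)] If $w(Y)>a$, then $h_a(Y)$ is the origin of $\mA$. In particular, $Y$ meets no component of level $<a$.
\item[(L3)] If $w(Y)<a$, then $\cL_a=\cL_{a_0}$ near $Y$, and $h_{a_0}(Y)$ lies in the hyperplane at infinity $\mP(\mA)$.
\end{enumerate}

Let $\ov M=(M_{Hod}\setminus N_{Dol})/\Gm$ be the compactification of $M_{dR}$ over $W$ in \cite[Thm.\;2.17]{dCZ}, where $N_{Dol}$ is the nilpotent cone. Its boundary $D$ is the $\Q$-Cartier divisor defined by $t$. From now on we assume that $\cY$ maps to $\ov M$.

\begin{lm}[\bf Upper bound on the dimension]\label{upper}
We have $\dim h_a(\cY_k)\le d$.
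\end{lm}
\begin{proof}
Let $z\in U(K)$, and put $\tau_0=-\min(w(z),0)/p$. By Lemma \ref{levellm}(1), the point $p^{\tau_0}\cdot z$ extends to an $\cO$-point of $M_{Hod}\setminus N_{Dol}$. So a local equation of $D$ has valuation $\tau_0$ at $z$. By (\ref{green}) and the normality of $\cY$, the bundle $\cL_0$ is the pull back of $\cO(\kappa pD)$.

In characteristic zero, $\cO(D)|_D$ is pulled back from the projectivized Hitchin base. By assumption (b), the boundary of $Z$ has an image of dimension at most $d-1$ in that space. Hence $c_1(\cL_a)^{d+1}$ is numerically trivial on the generic fiber of $\cY$. We may assume $n>0$. Intersect with $n-d-1$ ample classes and specialize. The components of $\cY_k$ give nonnegative terms with sum zero. Each term vanishes, and this is the claim.
\end{proof}

By Lemmata \ref{lower} and \ref{upper}, all the sets $\Sigma_t(Z^1)$ are empty if $n$ is odd. So assume $n=2d$. Then each $\Sigma_t(Z^1)$ is empty or of pure dimension $d$.

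\subsection{The degree count}\label{count}$\;$

Fix $t=p^{-a/p}$ with $a_1\le a\le0$, and put $t_1=p^\tau$. Let $\ov Z_t$ and $\ov Z_{t_1}$ be the projective closures defined by $\Theta$, and assume that $\cY$ maps to both. Let $H$ be the pull back to $\cY$ of $\cO(1)$ on $\ov Z_t$. For $i=0,1$ and a component $Y$ of $\cY_k$, define
\[
\mu_i(Y):=\mult(Y)\,(\cL_{a_i}^d\cdot H^d\cdot Y)\ge0,\qquad\mathbf m_i:=\sum_{w(Y)\ge a_i}\mu_i(Y).
\]
The sum of the $\mu_i(Y)$ over all $Y$ is an intersection number on the generic fiber, so it does not depend on $i$. By (L3), we have $\mu_0(Y)=\mu_1(Y)$ when $w(Y)<a_1$. Therefore
\begin{equation}\label{balance}
\mathbf m_1=\mathbf m_0+\sum_{a_1\le w(Y)<a_0}\mu_0(Y).
\end{equation}

\begin{lm}[\bf The Frobenius inequality]\label{key}
We have $\mathbf m_1\le\mathbf m_0$. Consequently, $\mu_0(Y)=0$ whenever $a_1\le w(Y)<a_0$.
\end{lm}
\begin{proof}
\emph{Step 1: degrees of formal schemes.}
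Let $\mathfrak Y$ be a flat formal $R$-scheme of finite type and pure relative dimension $2d$, with a line bundle $\cH$. Let $f$ be a proper morphism from $(\mathfrak Y_k)_{red}$ to an affine space, with image of dimension at most $d$. Set
\[
\deg(\mathfrak Y,f,\cH):=\sum_Y\mult(Y)\,(\cH^d\cdot Y_\eta)\,\deg f(Y).
\]
The sum is over the components $Y$ with $\dim f(Y)=d$, and $Y_\eta$ is the generic fiber of $Y\to f(Y)$. By (L1) and Lemma \ref{upper},
\[
\mathbf m_i=\deg(\widehat\cY^{a_i},h_{a_i},H),
\]
where the hat denotes $p$-adic completion. We need two properties.
\begin{enumerate}
\item[(i)] The degree depends only on the restriction of $\cH$ to the rigid generic fiber.
\item[(ii)] Let $\gamma:\mathfrak T\to\mathfrak Y$ be proper, with both schemes reduced, flat and of pure relative dimension $2d$. Then
\[
\deg(\mathfrak T,f\gamma,\gamma^*\cH)=\sum_\Omega\deg(\mathfrak T/\Omega)\,\deg(\ov\Omega,f,\cH).
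\]
Here $\Omega$ runs over the irreducible components of the rigid generic fiber of $\mathfrak Y$, and $\ov\Omega$ is the closure of $\Omega$.
\end{enumerate}
For a coherent sheaf $\mathcal F$ on $\mathfrak Y$, put $\mathrm{sp}(\mathcal F)=[\mathcal F/\pi\mathcal F]-[\mathcal F[\pi]]\in G_0((\mathfrak Y_k)_{red})$. This class is additive, vanishes on $\pi$-power torsion sheaves, and commutes with proper derived push forward. Add up the generic lengths of $f_*\mathrm{sp}(\mathcal F\otimes\cH^j)$ along the $d$-dimensional components of the image, weighted by their degrees. The result is a polynomial in $j$. For $\mathcal F=\cO$, the coefficient of $j^d/d!$ is $\deg(\mathfrak Y,f,\cH)$. That coefficient is zero if the support of $\mathcal F[1/p]$ has dimension less than $2d$. Both (i) and (ii) follow.

\emph{Step 2: a formal model of $\Phi$.}
Let $\cY'$, $h'_{a_1}$, $H'$ be the base changes by $\sigma$. Let $\cY'_\alpha$ be the irreducible components of the preimage of $Z'_{t_1}$ in $\cY'$. By Lemma \ref{levellm}(1), the union of their special fibers is $(\cY')^{a_1}_k$. So
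\begin{equation}\label{m1}
\sum_\alpha\deg(\widehat\cY'_\alpha,h'_{a_1},H')=\mathbf m_1.
\end{equation}
By Lemma \ref{cover}, there is a proper, generically finite surjection $\cT_\alpha\to\cY'_\alpha$, of some degree $e_\alpha$, such that $\cT_\alpha$ is integral and carries a family $\cE$ of semistable $t_1$-connections. The family $\Phi\cE$ defines a morphism from the rigid generic fiber of $\widehat\cT_\alpha$ to $M_{dR}^{an}$. This morphism lands in $Z$, by assumption (a). It is generically finite because $\Phi$ is injective, so the preimage of $U$ is dense.

Take the graph of this morphism over $U$, then its Zariski closure in the rigid generic fiber of $\widehat\cT_\alpha\times\widehat\cY$, and then its flat closure $\mathfrak T_\alpha$ in $\widehat\cT_\alpha\times\widehat\cY$. The projection $\mathfrak T_\alpha\to\widehat\cY'_\alpha$ is proper of degree $e_\alpha$. Let $\gamma:\mathfrak T_\alpha\to\widehat\cY$ be the other projection. Each closed point of $(\mathfrak T_\alpha)_k$ lifts to a point over a pair $(z',\Phi z')\in U'\times U$. Apply Lemma \ref{descent}(2) and Lemma \ref{levellm}(1) to such pairs; the signs disappear since $\kappa$ is even. We find that $\gamma$ lands in $\widehat\cY^{a_0}$, and that on the reduced special fiber
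\begin{equation}\label{square}
\mathrm{Fr}\circ h_{a_0}\circ\gamma=h'_{a_1},
\end{equation}
where $\mathrm{Fr}:\mA\to\mA'$ is the relative Frobenius. The right side is proper, so $\gamma$ is proper.

\emph{Step 3: the count.}
On the rigid generic fiber of $\mathfrak T_\alpha$ we have $\gamma^*H\cong\lambda(\Phi\cE)$ and $H'\cong\lambda(\cE)$. Push forward by $\mathrm{Fr}$ multiplies the degree of a $d$-dimensional cycle by $p^d$. Hence
\begin{align*}
\deg(\mathfrak T_\alpha,h_{a_0}\gamma,\gamma^*H)
&=p^d\deg(\mathfrak T_\alpha,h_{a_0}\gamma,\lambda(\cE))&&\text{by (i) and (\ref{theta})}\\
&=\deg(\mathfrak T_\alpha,h'_{a_1},\lambda(\cE))&&\text{by (\ref{square})}\\
&=e_\alpha\deg(\widehat\cY'_\alpha,h'_{a_1},H')&&\text{by (i) and (ii).}
\end{align*}
Divide by $e_\alpha$ and sum over $\alpha$. By (\ref{m1}) and (ii),
\[
\mathbf m_1=\sum_\Omega\Big(\sum_\alpha\frac{\deg(\mathfrak T_\alpha/\Omega)}{e_\alpha}\Big)\deg(\ov\Omega,h_{a_0},H),
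\]
where $\Omega$ runs over the components of the rigid generic fiber of $\widehat\cY^{a_0}$. The inner sum counts the preimages under $\Phi$ of a general point of $\Omega$, so it is at most $1$. The numbers $\deg(\ov\Omega,h_{a_0},H)$ are nonnegative and add up to $\mathbf m_0$. Thus $\mathbf m_1\le\mathbf m_0$, and (\ref{balance}) gives the last assertion.
\end{proof}

\subsection{The spectra form a cone}\label{iscone}$\;$

Suppose first that $d=0$. Then $\mu_0(Y)>0$ for all $Y$, so no point of $Z$ has level in $[a_1,a_0)$. By Lemma \ref{levellm}(1), either $\Sigma_t(Z^1)$ is empty for all $t$ with $v(t)\le\tau$, or it is $\{0\}$ for all of them. This proves Theorem \ref{cone1} in this case.

Let $d\ge1$, and let $B$ be an irreducible component of $\Sigma_t(Z^1)$, with $t=p^{-a/p}$ as in \S\ref{count}. Take $\cY$ adapted to $a$. Choose a component of $(Z^1_t)_k$ dominating $B$, and a component $Y$ of $\cY_k$ dominating its closure in $\ov Z_t$. Then $H|_Y$ is the pull back of an ample bundle by a generically finite morphism. Since $h_a(Y\cap\cY^a)=\epsilon(B)\neq\{0\}$, we have $w(Y)=a$. Moreover, $h_{a_0}(Y)$ is the closure of the image of $\epsilon(B)\setminus\{0\}$ in $\mP(\mA)$.

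If $h_{a_0}(Y)$ had dimension $d$, then $H$ would be big on the general fiber of $h_{a_0}|_Y$. This would give $\mu_0(Y)>0$, against Lemma \ref{key}. So $h_{a_0}(Y)$ has dimension at most $d-1$, and $\dim(\Gm\cdot B)\le d=\dim B$. Hence $B$ is a cone.

\subsection{Independence of \texorpdfstring{$t$}{t}}\label{indep}$\;$

Let $d\ge1$, and replace $\cY$ by its component lying over $Z^1$. For a rational $a\in[a_1,0]$, let $\Pi_a\subseteq\mP(\mA)$ be the projectivization of the cone $\epsilon(\Sigma_{p^{-a/p}}(Z^1))$. It is closed, and it determines $\Sigma_{p^{-a/p}}(Z^1)$. Its closed points are the $h_{a_0}(\bar z)$ with $w(z)=a$. In particular, $h_{a_0}(Y)\subseteq\Pi_a$ for each component $Y$ of level $a$. Since $\tau$ is arbitrary, it is enough to show that $\Pi_{a_1}=\Pi_0$.

Let $\beta\in\Pi_{a_1}\cup\Pi_0$. Let $\Gamma$ be the intersection of $h_{a_0}^{-1}(\beta)$ with the union of the components of level in $[a_1,0]$. By (L1) and (L2), each $z$ with $w(z)\in[a_1,0]$ specializes into this union. So $\Gamma$ is projective and nonempty. Let $a_-$ and $a_+$ be the least and the greatest level in $[a_1,0]$ of a component meeting $\Gamma$. Then $\beta\in\Pi_{a_-}\cap\Pi_{a_+}$. We claim that $a_-=a_1$ and $a_+=0$.

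Choose a linear form $\ell$ on $\mA$ with $\ell(\beta)\neq0$. It trivializes $\cL_{a_0}$ on $\Gamma$. Suppose $a_->a_1$. By (L2), we have $\Gamma\subseteq\cY^{a_1}$, and every component meeting $\Gamma$ has level at least $a_-$. By normality, $p^{-\kappa a_-}\cL_{a_0}\subseteq\cO_\cY$ near $\Gamma$; if $p^{\kappa a_-}\notin R$, pass to a power. So $p^{-\kappa a_-}\ell$ is a regular function on $\Gamma$, and it takes finitely many values. At a point $\bar z$ with $w(z)=a_-$, its value is $\ell(\epsilon(s))$, where $s$ is the spectrum of $z$ at level $a_-$. These spectra form a cone and $\beta\in\Pi_{a_-}$, so every value in $k^*$ occurs. This is a contradiction.

Suppose $a_+<0$. By (L2), every component meeting $\Gamma$ has level at most $a_+$. Then $p^{\kappa a_+}/\ell$ is a regular function on $\Gamma$, and we reach the same contradiction. This proves the claim, and the Conicity Theorem I \ref{cone1}. \qed

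\section{Conicity in Non Abelian Hodge Theory}\label{proof2}

\subsection{Some more preparatory lemmata}$\;$

We use the following results in characteristic zero.
\begin{enumerate}
\item[(S1)] The morphism $M_{Hod}(X_K)\to\mA^1$ is \'etale locally a product \cite[Thm.\;9.1]{Si2}. So, if $Z$ is an irreducible component of $M_{dR}(X_K)$, then $Z_{Dol}$ is a union of irreducible components of $M_{Dol}(X_K)$ of the same dimension. Every component of $M_{Dol}(X_K)$ occurs in this way.
\item[(S2)] The quotient $(M_{Hod}(X_K)\setminus N_{Dol})/\Gm$ is proper \cite[\S11]{Si2}.
\item[(A)] On an irreducible component of $M_{Dol}(X_K)$ that meets the stable locus, the general fiber of the Hitchin morphism has half the dimension of the component \cite[Thm.\;4.11, with $m=0$]{Ar}.
\end{enumerate}
Every component of $M_{dR}(X_K)$ or of $M_{Dol}(X_K)$ is the image, under the finite direct sum morphism, of a product of components that meet the stable locus. So by (A), the Hitchin image of any component of $M_{Dol}(X_K)$ has half its dimension.

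\begin{lm}[\bf Restriction to a curve]\label{curve}
There is a smooth complete intersection curve $C\subseteq X$ over $W$ with the following properties.
\begin{enumerate}
\item Restriction to $C$ is injective on Hitchin bases, in both characteristics.
\item A flat bundle $V$ of rank $r$ on $X_K$ has a $t$-lattice if and only if $V|_C$ has one, and the spectra correspond under restriction.
\end{enumerate}
\end{lm}
\begin{proof}
If $X$ is a curve, take $C=X$. In general, the sheaves parametrized by $M_{Hod}(X_k)$ are bounded. So there is an integer $j$ such that each of them is locally free outside the zero set of a nonzero section of $\cO_{X_k}(j)$. Choose finitely many tangent vectors at distinct points of $X_k$, so that no nonzero symmetric differential of degree at most $r$ vanishes on all the vectors, and no nonzero section of $\cO_{X_k}(j)$ vanishes at all the points. By Bertini, a smooth complete intersection curve of large degree is tangent to all these vectors. Lift it to $C/W$. Then (1) holds modulo $p$, and hence in characteristic zero.

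If $V$ has a $t$-lattice, it has one with semistable reduction. This one is locally free at the generic point of $C_k$. It restricts there to a $t$-lattice of $V|_C$, with the restricted spectrum.

For the converse, apply Lemma \ref{symbols} with $c=0$ to the field $K(X)$ and to each of the commuting derivations $\partial/\partial x_i$, for coordinates $x_i$ at the generic point of $X_k$. Let $\tau_0\ge0$ be least such that all the $p^{\tau_0}\nabla_{\partial/\partial x_i}$ are power bounded. Then $V$ has a $p^{\tau_0}$-lattice, and its spectrum is nonzero if $\tau_0>0$. In that case the spectrum of a $p^{\tau_0}$-lattice of $V|_C$ is nonzero, by (1). A $t$-lattice of $V|_C$ with $v(t)<\tau_0$ would be a $p^{\tau_0}$-lattice with zero Higgs field, so there is none.
\end{proof}

\subsection{Proof of Theorems \ref{cone2} and \ref{naht}}$\;$

\begin{proof}[Proof of Theorem \ref{cone2}]
Write $Z$ as the image of a product $\prod Z^\alpha$ of components that meet the simple locus. By Lemma \ref{lattices}, the set $\Sigma_t(Z)$ is the image of $\prod\Sigma_t(Z^\alpha)$ under multiplication of polynomials. This map is finite and $\Gm$-equivariant. So for (1) and (2) we may assume that $Z$ meets the simple locus.

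Let $n=\dim Z$, and let $\widetilde Z$ be the union of all $n$-dimensional components of $M_{dR}(X_K)$ that meet the simple locus. Let $C$ be as in Lemma \ref{curve}. By the Lefschetz theorem and Riemann-Hilbert, restriction $M_{dR}(X_K)\to M_{dR}(C_K)$ is proper and injective. We check the assumptions of Theorem \ref{cone1} for the image of $\widetilde Z$.

(a) Let $z'\in\widetilde Z'$ be a simple $t$-integral point lying on only one component of $M_{dR}(X'_K)$. By Lemma \ref{descent}(1), the bundle $\Phi V_{z'}$ is simple, and $\Phi$ identifies the deformations of $V_{z'}$ and of $\Phi V_{z'}$ over Artinian $K$-algebras. So $M_{dR}(X_K)$ has local dimension $n$ at $\Phi z'$, and $\Phi z'\in\widetilde Z$. Since $\Phi$ commutes with restriction to $C$, assumption (a) holds.

(b) By (S1) and (A), the Hitchin image of $\widetilde Z_{Dol}$ has dimension $n/2$. By Lemma \ref{curve}(1), restriction to $C$ extends to the compactifications in (S2). By properness, it maps the boundary of $\widetilde Z$ onto the boundary of its image. So assumption (b) holds.

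Theorem \ref{cone1} and Lemma \ref{curve} now give (1) and (2). For (3), let $Z$ be any component, and let $\Gamma$ be a connected component of $(Z_t)_k$. By Lemma \ref{lower} and (2), the set $h(\Gamma)$ is a nonempty union of irreducible components of the cone $\Sigma_t(Z)$. Each of them contains the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{naht}]
Fix $t_1\in I$ with $v(t_1)>0$. By Theorem \ref{cone2},
\[
\Sigma=\bigcup_Z\Sigma_1(Z)=\bigcup_Z\Sigma_{t_1}(Z),
\]
where $Z$ runs over the irreducible components of $M_{dR}(X_K)$. This is a cone. Each $(Z_{t_1})_k$ lies in $M_{Dol}(X_k)$, which gives (1).

For (2), let $Y$ be a component of $M_{Dol}(X_k)$ whose generic point lifts, and let $n=\dim Y$. Then $Y$ is a component of the special fiber of the closure of a component of $M_{Dol}(X_K)$, and the latter also has dimension $n$. By (S1), it lies in $Z_{Dol}$ for some $n$-dimensional component $Z$ of $M_{dR}(X_K)$.

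Let $\mathcal Z$ be the closure of $\Gm\cdot Z$ in $M_{Hod}$ over $R$, and let $\xi$ be a general closed point of $Y$. The scheme $\mathcal Z$ has dimension $n+2$ at $\xi$, so its divisor $\{t=t_1\}$ has dimension $n+1$ there. The special fiber of this divisor lies in $M_{Dol}(X_k)$, which has dimension $n$ at $\xi$. So $\xi$ lies in the closure of the generic fiber of the divisor, that is, in $Z_{t_1}$. Hence $h(Y)\subseteq\Sigma_{t_1}(Z)\subseteq\Sigma$. The last two assertions of the theorem follow from (1) and (2).
\end{proof}

\end{document}
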